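\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qu}{Question}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rvol}{rvol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\numberwithin{equation}{section}

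\title{Polyhedral Gauss sums and scissors congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the polyhedral Gauss sums $G_P(n)$ of Malikiosis, Robins and Zhang record about a rational polytope $P\subset\RR^d$. We prove, for every $d$, that two rational polytopes whose Gauss sums agree at infinitely many primes are scissors congruent. In particular, the closed form $G_P(n)=\vol(P)G(n)^d$ forces $P$ to be scissors congruent to a cube. We also give a necessary and sufficient condition for two polytopes to have the same Gauss sums, and hence for the closed form. It consists of finitely many identities between rational numbers attached to flags of faces, and involves no solid angles.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to recover the geometry of a polytope from its Gauss sums. A \emph{polytope} will be convex and $d$-dimensional, with vertices in $\QQ^d$. We write $e(x)=e^{2\pi ix}$, and let $\omega_P(x)$ be the solid angle of $P$ at $x$, that is, the fraction of a small ball around $x$ which lies in $P$.

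\begin{defn}[\cite{MRZ}]
The $n$th Gauss sum of $P$ is
\[G_P(n)=\sum_{x\in\ZZ^d}\omega_P(x/n)\,e\left(\frac{\norm{x}^2}{n}\right).\]
\end{defn}

The unit cube gives $G(n)^d$, where $G(n)$ is the classical Gauss sum. Let $\mc W$ be the group of signed permutation matrices, and $\mc G=\ZZ^d\rtimes\mc W$. Malikiosis, Robins and Zhang \cite{MRZ} proved that
\begin{equation}\label{closed}
G_P(n)=\vol(P)G(n)^d
\end{equation}
whenever $P$ multi-tiles $\RR^d$ under $\mc G$. They asked for a converse, and obtained one for lattice tetrahedra of volume $1/6$.

Their question is about cutting and reassembling. Indeed, $P$ multi-tiles under $\mc G$ exactly when it can be cut into pieces which elements of $\mc G$ reassemble into copies of a fundamental simplex (compare \cite{LL}). When arbitrary isometries are allowed, one speaks of \emph{scissors congruence}. Polytopes that tile space have vanishing Dehn invariants \cite{LM}, and for $d\le4$ the volume and the Dehn invariant determine the scissors congruence class \cite{Sydler,Jessen}. Sums of solid angles without the quadratic phase do not determine it: Garber and Pak \cite{GP} found a lattice polytope in $\RR^3$ with nonzero Dehn invariant such that $\sum_x\omega_P(x/n)=\vol(P)n^d$ for all $n$. Our main result is that Gauss sums do, in every dimension.

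\begin{thm}\label{main}
Let $P,Q\subset\RR^d$ be rational polytopes.
\begin{itemize}
\item[(a)] If $G_P(p)=G_Q(p)$ for infinitely many primes $p$, then $P$ and $Q$ are scissors congruent.
\item[(b)] If \eqref{closed} holds for infinitely many primes $n$, then $P$ is scissors congruent to a cube.
\end{itemize}
\end{thm}

Thus a converse holds for all rational polytopes once $\mc G$ is enlarged to the group of isometries. We do not claim the converse for $\mc G$ itself, and in part (a) the group $\mc G$ is not enough (see Section \ref{three}).

The proof passes through an exact criterion. A \emph{flag} $\Phi$ of length $r$ is a sequence of faces $P=F_0\supset F_1\supset\dots\supset F_r$ with $\dim F_j=d-j$. Let $u_j$ be the outer unit normal of $F_j$ inside $F_{j-1}$, and put
\[A_\Phi x=(\scal{u_1,x},\dotsc,\scal{u_r,x}),\qquad L_\Phi=A_\Phi(F_r+\ZZ^d).\]
The map $A_\Phi$ is constant on $F_r$, and $L_\Phi$ is a translate of a lattice in $\RR^r$. Let $\rvol(F)$ be the volume of a face $F$ relative to the lattice of integer vectors parallel to it, with the value $1$ for a vertex. A \emph{word} is a sequence $a=(a_1,\dotsc,a_r)$ of positive real numbers, with $0\le r\le d$.

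\begin{defn}
For a word $a$ of length $r$ we put
\[I_P(a)=\sum_{\Phi\text{ of length }r}\rvol(F_r)\sum_{\eps\in\{\pm1\}^r}\eps_1\dotsm\eps_r\,1_{L_\Phi}(\eps_1a_1,\dotsc,\eps_ra_r).\]
For the empty word this is $\vol(P)$.
\end{defn}

A \emph{chain} is a finite formal sum $h=\sum c_PP$ of polytopes, with $c_P\in\QQ$. We extend $\omega_P$, $G_P$, $I_P$ and the Fourier transform $\int_Pe(-\scal{\xi,x})\,dx$ linearly to chains, and denote the last one by $\hat h(\xi)$. As in Gauss's formula, the value $\ka=\gcd(n,4)$ matters. Put
\[\Xi_1=\ZZ^d,\qquad\Xi_2=(1+2\ZZ)^d,\qquad\Xi_4=2\ZZ^d.\]
Writing $h+v$ for the translate of $h$ by $v$, put also
\[h_1=h,\qquad h_2=2^{-d}\sum_{v\in\{0,1\}^d}(-1)^{v_1+\dots+v_d}(h+v/2),\qquad h_4=2^{-d}\sum_{v\in\{0,1\}^d}(h+v/2).\]
Then $\hat h_\ka=\hat h\cdot1_{\Xi_\ka}$ on $\ZZ^d$.

\begin{thm}\label{criterion}
For a chain $h$ and $\ka\in\{1,2,4\}$, the following are equivalent.
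\begin{itemize}
\item[(i)] $G_h(n)=0$ for all $n$ with $\gcd(n,4)=\ka$.
\item[(ii)] $G_h(\ka p)=0$ for infinitely many primes $p$.
\item[(iii)] $\sum_{\xi\in\Xi_\ka,\ \norm{\xi}^2=M}\hat h(\xi)=0$ for every integer $M\ge0$.
\item[(iv)] $I_{h_\ka}(a)=0$ for every word $a$.
\end{itemize}
\end{thm}

Condition (iv) is a finite computation with rational numbers. Each $u_j$ is proportional to an integer vector. So for a suitable integer $N$ and squarefree integers $s_j$, the set $L_\Phi$ lies in $\prod_jN^{-1}\sqrt{s_j}\,\ZZ$ and is invariant under $\prod_jN\sqrt{s_j}\,\ZZ$, and it is enough to check one period in each of finitely many grids. Taking $h=P-\vol(P)[0,1]^d$, we obtain a characterization of the polytopes that satisfy \eqref{closed}. We also see that \eqref{closed} holds either for all odd $n$ or for only finitely many primes.

Theorem \ref{criterion} is proved in Sections \ref{gauss} and \ref{flags}. In Section \ref{dehn} we show that (iv) forces a refined form of the Dehn invariants to vanish. Section \ref{conv} deduces Theorem \ref{main} by a homological argument.

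\section{Preliminaries}

The faces and flags of a chain are those of its polytopes. They inherit the coefficient of their polytope, which we write as $c_F$ or $c_\Phi$. For a face $F$, let $U_F$ be the linear space parallel to $F$, let $\pi_F$ be the orthogonal projection onto $U_F$, and let $\La_F=\ZZ^d\cap U_F$. Thus $\vol(F)=\rvol(F)\covol(\La_F)$.

Let $\mc P$ be the scissors congruence group of $\RR^d$. It is generated by all real polytopes, subject to the relations given by dissections and isometries. We use three classical facts \cite{Hadwiger,Sah,Zylev}: the group $\mc P$ is a $\QQ$-vector space, polytopes with the same class in $\mc P$ are scissors congruent, and every box is scissors congruent to a cube. In particular, each chain $h$ has a class $[h]\in\mc P$.

\begin{lemma}\label{decay}
Fix a chain $h$ and an integer $M\ge0$. As the prime $p$ tends to infinity,
\[\sum_{\norm{\xi}\le p^2}\abs{\hat h(\xi)}=O(\log^dp),\qquad
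\sum_{\substack{\norm{\xi}\le p^2,\ \norm{\xi}^2\ne M\\ \norm{\xi}^2\equiv M\bmod p}}\abs{\hat h(\xi)}=O(p^{-1/2}\log^dp),\]
where $\xi$ runs over $\ZZ^d$.
\end{lemma}

\begin{proof}
We iterate the divergence theorem, as in \cite{DLR}. Put $J_F=\abs{\int_Fe(-\scal{\xi,x})\,dx}$. If $\norm{\pi_F\xi}\le1$ we use $J_F\le\vol(F)$. Otherwise we use $J_F\le\norm{\pi_F\xi}^{-1}\sum J_{F'}$, the sum being over the facets $F'$ of $F$. By induction,
\[\abs{\hat h(\xi)}\ll\sum_{\Phi\text{ of length }d}\ \prod_{j=0}^{d-1}(1+\norm{\pi_{F_j}\xi})^{-1}.\]
Given $\Phi$, choose a basis $w_1,\dotsc,w_d$ of $\ZZ^d$ with $w_j$ parallel to the $j$-dimensional face of $\Phi$. The numbers $y_j=\scal{w_j,\xi}$ are integer coordinates for $\xi$, and the term of $\Phi$ is
\[\ll(1+\norm{\xi})^{-1}\prod_{j<d}(1+\abs{y_j})^{-1}.\]
As $\norm{\xi}\gg\abs{y_d}$, the first estimate follows.

For the second, fix $y_1,\dotsc,y_{d-1}$. Then $\norm{\xi}^2$ is a quadratic polynomial in $y_d$ whose leading coefficient is a fixed positive integer. For large $p$, the congruence confines $y_d$ to at most two classes modulo $p$. Moreover $\norm{\xi}^2\ge p$ in every term, once $p>M$. The sum of $(1+\norm{\xi})^{-1}$ over $y_d$ is therefore $O(p^{-1/2}+p^{-1}\log p)$. The other coordinates contribute a factor $O(\log^{d-1}p)$.
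\end{proof}

\section{Gauss sums}\label{gauss}

For $\alpha$ coprime to $n$, put
\[G_h(\alpha,n)=\sum_{x\in\ZZ^d}\omega_h(x/n)\,e\left(\frac{\alpha\norm{x}^2}{n}\right).\]
Fix a smooth radial function $\phi$ of integral $1$, supported in the unit ball. Since $h$ is rational, there is $\delta>0$ such that, for all $n$, each point of $\frac1n\ZZ^d$ is at distance more than $\delta/n$ from every facet hyperplane that does not contain it.

\begin{lemma}\label{poisson}
Let $\ka=\gcd(n,4)$. There is a number $C\ne0$, depending on $\alpha$, $n$ and $d$, such that
\begin{equation}\label{dual}
G_h(\alpha,n)=C\sum_{\xi\in\Xi_\ka}\hat h(\xi)\,\hat\phi(\delta\xi/n)\,\chi(\norm{\xi}^2),
\end{equation}
where
\[\chi(M)=\begin{cases}
e(-\overline{4\alpha}\,M/n),&\ka=1,\\
e(-\overline{8\alpha}\,M/m),&\ka=2,\ n=2m,\\
e(-\overline{\alpha}\,(M/4)/n),&\ka=4,
\end{cases}\]
and the bar denotes the inverse modulo $n$, $m$ and $n$, respectively.
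\end{lemma}

\begin{proof}
On $\frac1n\ZZ^d$, the function $\omega_h$ agrees with its convolution with $(n/\delta)^d\phi(nx/\delta)$. Expanding the periodization of this convolution in a Fourier series, we get
\[G_h(\alpha,n)=\sum_{\xi\in\ZZ^d}\hat h(\xi)\hat\phi(\delta\xi/n)\prod_{j=1}^ds(\xi_j),\qquad s(k)=\sum_{x\bmod n}e\left(\frac{\alpha x^2+kx}{n}\right).\]
Let $G(\alpha,n)=\sum_{x\bmod n}e(\alpha x^2/n)$, which is nonzero unless $n\equiv2\bmod4$. For odd $n$, completing the square gives $s(k)=G(\alpha,n)e(-\overline{4\alpha}k^2/n)$. For $n=2m$ with $m$ odd, the Chinese remainder theorem gives
\[s(k)=(1-(-1)^k)\,G(2\alpha,m)\,e(-\overline{8\alpha}k^2/m).\]
For $4\mid n$, the substitution $x\mapsto x+n/2$ shows that $s(k)=0$ for odd $k$, while $s(2l)=G(\alpha,n)e(-\overline\alpha l^2/n)$.
\end{proof}

\begin{prop}\label{first}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{criterion} are equivalent.
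\end{prop}

\begin{proof}
The series \eqref{dual} converges absolutely and $\hat\phi$ is radial, so (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). The function $\omega_h$ takes finitely many values. Together with $i$ they generate a finitely generated field $K$, whose algebraic elements form a number field. Let $p$ be a large prime, unramified in that number field, with $G_h(\ka p)=0$. Then $K\cap\QQ(e(1/p))=\QQ$. So for every $\alpha\equiv1\bmod4$ coprime to $p$, there is an automorphism of $K(e(1/4p))$ over $K$ that sends $e(1/4p)$ to $e(\alpha/4p)$. It fixes all the values of $\omega_h$, hence $G_h(\alpha,\ka p)=0$.

For these $\alpha$ we can write $\chi(M)=\eta(M)e(\beta M/p)$. Here $\abs{\eta(M)}=1$, the function $\eta$ does not depend on $\alpha$, and $\beta$ runs through all nonzero residues modulo $p$ as $\alpha$ varies. Put
\[T_r=\sum_{\xi\in\Xi_\ka,\ \norm{\xi}^2\equiv r\bmod p}\hat h(\xi)\,\hat\phi\left(\frac{\delta\xi}{\ka p}\right)\eta(\norm{\xi}^2).\]
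By \eqref{dual}, $\sum_{r\bmod p}T_re(\beta r/p)=0$ for all $\beta\not\equiv0$, so all the $T_r$ are equal. By the rapid decay of $\hat\phi$, the terms with $\norm{\xi}>p^2$ have total absolute value $O(1/p)$. The first estimate of Lemma \ref{decay} now gives $T_r=O(p^{-1}\log^dp)$.

Fix $M$, and let $\sigma$ be the sum in (iii). Since $\hat\phi(0)=1$, the second estimate gives $\abs{T_M}=\abs{\sigma}+o(1)$. Letting $p\to\infty$, we find $\sigma=0$.
\end{proof}

\section{Flags and Gaussian integrals}\label{flags}

We now integrate Gaussians over faces. As with Schl\"afli's function \cite{Aomoto}, this leads to a triangular system of differential equations.

For a word $a$ of length $r$, let $X_a$ be the set of pairs $(\Phi,\la)$, where $\Phi$ is a flag of $h$ of length $r$, $\la\in\ZZ^d$, and
\[A_\Phi(F_r+\la)=(\eps_1a_1,\dotsc,\eps_ra_r)\]
for some signs $\eps_j$. We put $\eps(\Phi,\la)=\eps_1\dotsm\eps_r$. For $\Re t>0$, define the holomorphic function
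\[\Theta_a(t)=\sum_{(\Phi,\la)\in X_a}c_\Phi\,\eps(\Phi,\la)\ t^{(d-r)/2}\int_{F_r+\la}e^{-\pi t\norm{\pi_{F_r}x}^2}dx.\]
There is an integer $D\ge1$ such that $X_a$ is empty unless all $a_j^2$ lie in $\frac1D\ZZ$. We write $ab$ for the concatenation of words.

\begin{lemma}\label{system}
The $\Theta_a$ form a finite set of functions, and $\Theta_a(t)\to I_h(a)$ as $t\to0^+$. If $a$ has length $d$, then $\Theta_a$ is constant. Otherwise,
\begin{equation}\label{ode}
\Theta_a'(t)=\frac1{2\sqrt t}\sum_{b>0}b\,e^{-\pi tb^2}\,\Theta_{ab}(t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\Phi$, and put $F=F_r$ and $k=d-r$. The vectors $\la$ that occur form one coset of $\La_F$ for each choice of signs with $(\eps_ja_j)\in L_\Phi$. Up to the factor $\pm c_\Phi$, such a coset contributes
\[t^{k/2}\sum_{\mu\in\La_F}\int_{\pi_F(F+\la)+\mu}e^{-\pi t\norm{y}^2}dy.\]
This depends only on the class of $\pi_F\la$ in the finite group $\pi_F(\ZZ^d)/\La_F$. By Poisson summation, it tends to $\rvol(F)$ as $t\to0^+$. This proves the first sentence, and the second is clear. Finally, on $U_F$ we have
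\[\frac{\partial}{\partial t}\left(t^{k/2}e^{-\pi t\norm{y}^2}\right)=\frac1{2t}\operatorname{div}\left(t^{k/2}e^{-\pi t\norm{y}^2}y\right).\]
On a facet $F'+\la$ of $F+\la$ where $\scal{u_{r+1},y}=\pm b$, we have $\norm{y}^2=b^2+\norm{\pi_{F'}y}^2$. So the divergence theorem gives \eqref{ode}.
\end{proof}

We need to separate the terms of \eqref{ode}. Let $\mc E$ be the space of series $\sum\gamma(b)\,b\,e^{-\pi tb^2}$, taken over $b>0$ with $b^2\in\frac1D\ZZ$, with bounded complex coefficients $\gamma(b)$. Let $\mc M\supset\mc E$ be the field of meromorphic functions on $\Re t>0$ with period $2iD$, and let $\mc K=\mc M(\sqrt t)$.

\begin{lemma}\label{primitive}
If $y\in\mc K$, $\vartheta\in\mc E$ and $y'=\vartheta/\sqrt t$, then $y$ is constant.
\end{lemma}

\begin{proof}
The function $t$ is transcendental over $\mc M$, since a polynomial relation would give, for generic $t_0$, a nonzero polynomial with the infinitely many roots $t_0+2iDk$. Hence $\mc K=\mc M(t)\oplus\sqrt t\,\mc M(t)$, and differentiation preserves both summands. If $f\sqrt t$ is the second component of $y$, then
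\[tf'+f/2=\vartheta.\]
Suppose that $f$ has a pole of order $m\ge1$ at a monic irreducible $q\in\mc M[t]$. The derivative $q'$ is nonzero and has smaller degree, so $f'$ has a pole of order $m+1$ at $q$. This forces $q=t$. But then the leading term $\gamma t^{-m}$ of $f$ produces the pole $(\frac12-m)\gamma t^{-m}$ on the left, which is impossible.

Thus $f=\sum_j\gamma_jt^j$ is a polynomial over $\mc M$. Comparing coefficients gives $\gamma_0=2\vartheta$ and $\gamma_{j-1}'+(j+\frac12)\gamma_j=0$ for $j\ge1$. So some derivative of $\vartheta$ vanishes identically. As $\vartheta(t)\to0$ for $t\to+\infty$, we get $\vartheta=0$.
\end{proof}

The next proof adapts the usual argument for the linear independence of iterated integrals \cite{Chen,DDMS}.

\begin{lemma}\label{separate}
If $a$ has length less than $d$ and $\Theta_a=0$, then $\Theta_{ab}=0$ for every $b>0$.
\end{lemma}

\begin{proof}
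Let $\mc V_r$ be the complex span of $1$ and the $\Theta_w$ with $w$ of length at least $r$. Choose a basis $\theta_0=1,\theta_1,\dotsc,\theta_N$ of $\mc V_0$ adapted to the filtration $\CC=\mc V_d\subset\dots\subset\mc V_0$. By Lemma \ref{system},
\[\theta_j'=t^{-1/2}\sum_{l<j}\vartheta_{jl}\theta_l,\qquad\vartheta_{jl}\in\mc E.\]
We claim that the $\theta_j$ are linearly independent over $\mc K$. If not, take a relation $\theta_k+\sum_{l<k}y_l\theta_l=0$ with $y_l\in\mc K$ and $k$ minimal. Differentiating it and using minimality, we get
\[y_l'+t^{-1/2}\Big(\vartheta_{kl}+\sum_{l<j<k}y_j\vartheta_{jl}\Big)=0\qquad(l<k).\]
Lemma \ref{primitive} shows successively that $y_{k-1},\dotsc,y_0$ are constants. This contradicts the independence of the $\theta_j$ over $\CC$, and proves the claim.

Now write $\Theta_{ab}=\sum_l\gamma_l(b)\theta_l$. By \eqref{ode} and the claim, $\sum_b\gamma_l(b)\,b\,e^{-\pi tb^2}=0$ for each $l$. This is a power series in $e^{-\pi t/D}$, so every $\gamma_l(b)$ vanishes.
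\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Proposition \ref{first}, it remains to compare (iii) and (iv). Replacing $h$ by $h_\ka$, we may assume $\ka=1$. Poisson summation gives
\[\Theta_\emptyset(t)=\sum_{\xi\in\ZZ^d}\hat h(\xi)e^{-\pi\norm{\xi}^2/t},\]
so (iii) says that $\Theta_\emptyset=0$. In that case all $\Theta_a$ vanish by Lemma \ref{separate}, and so do their limits $I_h(a)$. Conversely, assume (iv). By downward induction on the length of $a$, Lemma \ref{system} shows that $\Theta_a$ is constant and equal to $I_h(a)=0$.
\end{proof}

\section{Cones and Dehn invariants}\label{dehn}

We next replace solid angles by the cones that they measure. Let $W$ be a rational vector space with a positive definite quadratic form. Let $\mc C(W)$ be the $\QQ$-span of the indicator functions of rational polyhedral cones in $W\otimes\RR$, modulo functions that vanish almost everywhere and modulo cones that contain a line. Identifying cones that correspond under a rational linear isometry, we obtain the spaces
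\[\mc C_k=\bigoplus_W\mc C(W)_{O(W)},\qquad\mc C_0=\QQ.\]
Here $W$ runs over the isometry classes of dimension $k$, and the subscript denotes coinvariants. The orthogonal product of cones gives a bilinear map $\mc C_k\times\mc C_l\to\mc C_{k+l}$.

For faces $F\subset F'$, let $C(F',F)$ be the tangent cone of $F'$ along $F$, projected to $U_{F'}\cap U_F^\perp$. It is a pointed cone. Its faces correspond to the faces between $F$ and $F'$, and they have the same outer normals. If $F$ is a face of the polytope $P$, we write $C_F=C(P,F)$. For $1\le r\le d$, put
\[D_r(h)=\sum_{\dim F=d-r}c_F\vol(F)\otimes[C_F]\ \in\ \RR\otimes_\QQ\mc C_r.\]
These refine the Dehn invariants of Hadwiger \cite{Hadwiger}, since only rational isometries are used.

Let $b=(b_1,\dotsc,b_l)$ be a sequence of nonzero real numbers with rational squares. We denote by $K_b\in\mc C_l$ the class of the cone spanned by a rational basis $v_0,\dotsc,v_{l-1}$ with
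\begin{equation}\label{gram}
\scal{v_i,v_j}=\sum_{k>\max(i,j)}b_k^2.
\end{equation}
It does not depend on the signs of the $b_j$.

\begin{lemma}\label{ortho}
Let $C$ be a pointed rational cone of full dimension in $W\otimes\RR$, and let $0\ne x\in W$. Then
\[[C]=\sum\sgn(b_1\dotsm b_l)\,K_b\cdot[C_l].\]
The sum is over all flags $C=C_0\supset\dots\supset C_l$, with outer normals $u_1,\dotsc,u_l$, for which the numbers $b_j=\scal{u_j,x}$ are nonzero and satisfy $\sum b_j^2=\norm{x}^2$.
\end{lemma}

\begin{proof}
Put $v_0=-x$. A generic line with direction $v_0$ can enter $C$ only through a facet with $b_1>0$, and leave it only through a facet with $b_1<0$. Hence, almost everywhere,
\[1_C=\sum_{C_1}\sgn(b_1)\,1_{C_1+\RR_{\ge0}v_0},\]
except that for $x\in C$ we must add the indicator function of $C+\RR x$, a cone containing a line.

Consider a facet $C_1$ with $b_1\ne0$, and let $v_1$ be the projection of $v_0$ to its span. If $v_1\ne0$, we apply the same identity to $C_1$ and $v_1$. This is allowed, because adding the ray $\RR_{\ge0}v_0$ preserves linear relations and preserves the property of containing a line. We continue until the projection $v_l$ vanishes, which means that $\sum b_j^2=\norm{x}^2$. The resulting cone is spanned by $C_l$ and the rational vectors $v_j=-\sum_{j<k\le l}b_ku_k$, for $0\le j<l$. These vectors are orthogonal to $C_l$ and satisfy \eqref{gram}.
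\end{proof}

\begin{prop}\label{dehnzero}
If $I_h(a)=0$ for every word $a$, then $D_r(h)=0$ for $1\le r\le d$.
\end{prop}

\begin{proof}
Fix $r$, and let $a$ be a word of length $s\le r$. We consider triples $(\Phi,F,\la)$, where $(\Phi,\la)\in X_a$, the face $F\subset F_s$ has dimension $d-r$, and $\la$ is taken modulo $\La_F$. The projection of $F+\la$ to $U_{F_s}\cap U_F^\perp$ is a single rational point, which we call $x$. For $m\ge0$, define the finite sum
\[E_a(m)=\sum_{(\Phi,F,\la):\ \norm{x}^2=m}c_\Phi\,\eps(\Phi,\la)\rvol(F)\,[C(F_s,F)]\ \in\ \mc C_{r-s}.\]
Let $m>0$, and apply Lemma \ref{ortho} to $C(F_s,F)$ and $x$. A flag of this cone extends $\Phi$ to a flag $\Phi'$ of length $s+l$ whose last face contains $F$. The numbers $b_j$ are the last $l$ coordinates of $A_{\Phi'}(F+\la)$. The condition $\sum b_j^2=m$ says that the point attached to $(\Phi',F,\la)$ is $0$. Therefore
\begin{equation}\label{recursion}
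E_a(m)=\sum_bK_b\cdot E_{ab}(0)\qquad(m>0),
\end{equation}
where $b$ runs over the words of length between $1$ and $r-s$ with $b_j^2\in\frac1D\ZZ$ and $\sum b_j^2=m$.

On the other hand, fix $\Phi$, $F$ and the coset of $\la$ modulo $\La_{F_s}$. There are finitely many such choices. For each of them, $x$ runs through a translate of a lattice of rank $r-s$ and covolume $\covol(\La_{F_s})/\covol(\La_F)$. So for $s<r$, Poisson summation gives
\begin{equation}\label{theta}
\sum_{m\ge0}E_a(m)e^{-\pi tm}=t^{-(r-s)/2}\Delta_a+o(1)\qquad(t\to0^+)
\end{equation}
for some constant $\Delta_a$. All terms lie in a fixed finite-dimensional subspace of $\RR\otimes\mc C_{r-s}$, and the error is exponentially small. For the empty word, the value of the covolume shows that $\Delta_\emptyset=D_r(h)$.

We prove $E_a(0)=0$ by downward induction on $s$. If $s=r$, then $E_a(0)=I_h(a)=0$. If $s<r$, then by \eqref{recursion} and the induction hypothesis, the left side of \eqref{theta} is the constant $E_a(0)$. This forces first $\Delta_a=0$, and then $E_a(0)=0$. At the last step we obtain $D_r(h)=\Delta_\emptyset=0$.
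\end{proof}

\section{A converse for rational polytopes in every dimension}\label{conv}

It remains to pass from the invariants $D_r$ to scissors congruence. This step does not involve Gauss sums, and we claim no novelty for it. It combines Dupont's description of polytopes modulo translations \cite{Dupont} with a vanishing theorem of the type due to Garland, Casselman and Borel (see \cite{Garland,Casselman} and \cite[Ch.~XIII]{BW}). We include proofs of the statements in the form that we need. All groups are discrete, and we refer to \cite{Brown} for their homology.

\begin{lemma}\label{vanishing}
Let $U$ be a positive definite rational quadratic space, let $SO(U)$ be its group of rational rotations, and let $0<q<\dim U$. Then $H_i(SO(U),\bigwedge^qU)=0$ for all $i$.
\end{lemma}

\begin{proof}
If $\dim U=2$, the central element $-1$ acts by $-1$ on the coefficients, and the homology vanishes. Let $\dim U\ge3$. Then the algebraic group $\mathbf{SO}_U$ is connected and semisimple, and $E=\bigwedge^qU\otimes\RR$ is an orthogonal representation of it without nonzero fixed vectors.

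Fix a lattice $L\subset U$. For a finite set $S$ of primes, let $\Gamma_S\subset SO(U)$ be the stabilizer of $L\otimes\ZZ[1/S]$. Since the real group is compact, $\Gamma_S$ is discrete and cocompact in $\prod_{p\in S}\mathbf{SO}_U(\QQ_p)$ \cite{Borel}. So it acts on the contractible product $X=\prod_{p\in S}X_p$ of Bruhat--Tits buildings \cite{BT}, with finite stabilizers and finitely many orbits of cells.

Call $p$ \emph{good} if $\mathbf{SO}_U$ has no anisotropic factor over $\QQ_p$. Almost all primes are good. For good $p$, the group $\Gamma_{\{p\}}$ is Zariski dense. Indeed, it is commensurated by $SO(U)$, so the identity component of its closure is normal, and by cocompactness the quotient is anisotropic over $\QQ_p$.

The cohomology $H^*(\Gamma_S,E)$ is computed by the finite-dimensional complex of equivariant $E$-valued cellular cochains on $X$. We give it the inner product in which each orbit of cells is weighted by the inverse order of its stabilizer. The coboundary is a sum $\sum_pd_p$ over the factors, and the adjoint $d_p^*$ is the signed sum over cofaces in the factor $X_p$. Hence $d_pd_{p'}^*+d_{p'}^*d_p=0$ for $p\ne p'$, and the Laplacian equals $\sum_p(d_pd_p^*+d_p^*d_p)$. So a harmonic cochain $f$ satisfies $d_pf=0$ for every $p$.

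Suppose that $f$ has degree $i$ and that $S$ contains more than $i$ good primes. Every $i$-cell has the form $v\times\sigma$, where $v$ is a vertex of $X_p$ for some good $p$, and $\sigma$ is a cell of the product of the other factors. As $d_pf=0$ and $X_p$ is connected, $f(v\times\sigma)$ does not depend on $v$. It is therefore fixed by the stabilizer in $\Gamma_S$ of the oriented cell $\sigma$. This stabilizer is commensurable with $\Gamma_{\{p\}}$, hence Zariski dense, so $f=0$.

Thus $H^i(\Gamma_S,E)=0$, and by duality $H_i(\Gamma_S,E)=0$. Since $SO(U)$ is the directed union of the $\Gamma_S$, the lemma follows.
\end{proof}

\begin{prop}\label{complete}
Let $h$ be a chain of simplices with total volume $0$ and with $D_r(h)=0$ for $1\le r<d$. Then $[h]=0$ in $\mc P$.
\end{prop}

\begin{proof}
Put $V=\QQ^d$ and $\Gamma=O(d,\QQ)$. For a $\Gamma$-module $M$, we write $M^t$ for its twist by the determinant.

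\smallskip
\emph{Step 1: translations.} For a subspace $U\subset V$, let $B_k(U)$ be the $\QQ$-space whose basis consists of the tuples $(x_0,\dotsc,x_k)$ with all differences in $U$, taken modulo translation. With the simplicial boundary, this is the bar complex of the group $U$. The map
\begin{equation}\label{wedge}
(x_0,\dotsc,x_k)\mapsto\frac1{k!}(x_1-x_0)\wedge\dots\wedge(x_k-x_0)
\end{equation}
is a quasi-isomorphism onto $\bigwedge^*U$ with zero differential \cite[V.6]{Brown}.

Let $N=B(V)/\sum_{U\ne V}B(U)$. Then $N_k=0$ for $k<d$. Sending a $(d+1)$-tuple to the class of its convex hull, with the sign of its orientation, defines a map
\[(H_d(N)^t)_\Gamma\to\mc P,\]
because the signed indicator functions of the faces of a $(d+2)$-tuple add up to zero almost everywhere. Orienting its simplices positively, we regard $h$ as an element of $H_d(N)$. It suffices to show that $h$ vanishes in $(H_d(N)^t)_\Gamma$.

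Consider the double complex $Y$ and the complexes $R^q$ given by
\[Y_{i,k}=\bigoplus_{U_0\subsetneq\dots\subsetneq U_i=V}B_k(U_0),\qquad R^q_i=\bigoplus_{U_0\subsetneq\dots\subsetneq U_i=V}{\textstyle\bigwedge^q}U_0.\]
The differential in $i$ is the alternating sum of the deletions of $U_0,\dotsc,U_{i-1}$. For a tuple whose differences span $U\ne V$, the corresponding part of a row of $Y$ is the augmented chain complex of the poset of proper subspaces containing $U$. It is acyclic, as this poset has a least element. Hence the projection $Y\to N$ is a quasi-isomorphism. For the same reason $R^0$ is acyclic.

By \eqref{wedge}, $Y$ is also quasi-isomorphic to the sum of the complexes $R^q$, shifted by $q$. Since $N_k=0$ for $k<d$ and $R^q_i=0$ for $i>d-q$, the homology of $R^q$ consists only of its space $Z^q$ of cycles in degree $d-q$. Moreover, as $\Gamma$-modules,
\[H_d(N)\cong\bigoplus_{q=1}^dZ^q.\]
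A simplex lifts to a cycle of $Y$: take the signed sum, over its flags of all lengths, of the last face, placed in the summand given by the directions of the flag. So, up to a sign depending only on $q$ and $d$, the component of $h$ in $Z^q$ is
\[z_q=\sum_{\Phi\text{ of length }r}c_\Phi\,(U_{F_r}\subset\dots\subset U_{F_0})\otimes\vec F_r,\qquad r=d-q.\]
Here $\vec F_r\in\bigwedge^qU_{F_r}$ has norm $\vol(F_r)$, and is oriented so that $u_1\wedge\dots\wedge u_r\wedge\vec F_r$ is positive. The component $z_d$ is the total volume, which is zero. Let $1\le q<d$ from now on.

\smallskip
\emph{Step 2: rotations.} Let $R'\subset R^q$ be the subcomplex where $\dim U_0>q$. Put $\bar R=R^q/R'$, and let $\bar Z$ be its space of cycles in the top degree $r$. The stabilizer in $\Gamma$ of $U_0\subset\dots\subset U_i$ has $SO(U_0)$ as a normal subgroup. By Lemma \ref{vanishing}, the Hochschild--Serre spectral sequence and Shapiro's lemma, every module $(R'_i)^t$ has zero $\Gamma$-homology. Hence the map of hyperhomology groups
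\[((Z^q)^t)_\Gamma=H_r(\Gamma,(R^q)^t)\longrightarrow H_r(\Gamma,\bar R^t)\]
is an isomorphism. It factors through $(\bar Z^t)_\Gamma$. So it suffices to show that $z_q$ vanishes in $(\bar Z^t)_\Gamma$.

\smallskip
\emph{Step 3: cones.} In each $q$-dimensional subspace $U\subset V$, choose a nonzero element $\pm\nu_U\in\bigwedge^qU$, whose norm is constant on each $\Gamma$-orbit. For a rational cone $C$ of full dimension in $U^\perp$, put
\[z(C)=\sum_{C=C_0\supset\dots\supset C_r=\{0\}}(U\subset U+\operatorname{span}C_{r-1}\subset\dots\subset V)\otimes(\pm\nu_U)\ \in\ \bar Z,\]
with the same orientation rule as above. This is zero if $C$ contains a line. It is also linear in $1_C$, since the coefficient of a given sequence of subspaces is the iterated jump of $1_C$ across them. Finally, $g\,z(C)=\det(g)\,z(gC)$ for $g\in\Gamma$.

By Witt's theorem, every isometry between subspaces of $V$ extends to an element of $\Gamma$. So the orbits of $U$ correspond to the isometry classes of $W=U^\perp$, and $z$ induces linear maps $\mc C(W)_{O(W)}\to(\bar Z^t)_\Gamma$. Now
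\[z_q=\sum_{\dim F=q}c_F\frac{\vol(F)}{\norm{\nu_{U_F}}}\,z(C_F),\]
and the coefficients are rational. The part of this sum belonging to one class $W$ is the image of the $W$-component of $D_r(h)$, divided by the constant $\norm{\nu_U}$. It therefore vanishes in $(\bar Z^t)_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h=P-Q$ for (a), and $h=P-\vol(P)[0,1]^d$ for (b). Triangulating the polytopes changes neither $G_h$ nor $[h]$, so we may regard $h$ as a chain of simplices. By Theorem \ref{criterion} with $\ka=1$, all $I_h(a)$ vanish. In particular, $h$ has total volume $0$. Propositions \ref{dehnzero} and \ref{complete} give $[h]=0$.

In case (a) this says $[P]=[Q]$. In case (b) it says that $P$ has the class of the box $[0,\vol(P)]\times[0,1]^{d-1}$. Both statements follow.
\end{proof}

\section{Lattice polytopes in dimension $3$}\label{three}

For lattice polytopes in $\RR^3$, one explicit Gauss sum is enough, and the implication can be reversed modulo algebraic numbers. The computation below extends the one made for tetrahedra in \cite[\S5]{MRZ}.

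\begin{prop}\label{single}
Let $P,Q\subset\RR^3$ be lattice polytopes of equal volume. Let $n$ be divisible by $4\norm{w}^2$ for every primitive integer vector $w$ parallel to an edge of $P$ or $Q$. Then $P$ and $Q$ are scissors congruent if and only if $G_P(n)-G_Q(n)$ is algebraic.
\end{prop}

\begin{proof}
Let $F$ be an edge of $P$, with primitive vector $w$, lattice length $\ell$ and dihedral angle $\theta_F$. The interior lattice points of $nF$ contribute to $G_P(n)$ the amount
\[\frac{\theta_F}{2\pi}\Big(\ell\sum_{k\bmod n}e\Big(\frac{k^2\norm{w}^2}{n}\Big)-1\Big)=\frac{\theta_F}{2\pi}\big((1+i)\sqrt n\,\vol(F)-1\big).\]
Each vertex contributes its solid angle, and the remaining points contribute algebraic numbers. By Gram's relation, the sum of the solid angles at the vertices differs from $\sum_F\theta_F/2\pi$ by a rational number. Hence
\[G_P(n)\equiv\frac{(1+i)\sqrt n}{2\pi}\sum_F\vol(F)\,\theta_F\pmod{\overline{\QQ}},\]
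and likewise for $Q$. The numbers $\vol(F)$ and $e^{i\theta_F}$ are algebraic. By Baker's theorem \cite[Ch.~2]{Baker}, logarithms of algebraic numbers that are linearly independent over $\QQ$ remain so over $\overline{\QQ}$. So $G_P(n)-G_Q(n)$ is algebraic exactly when $P$ and $Q$ have the same Dehn invariant $\sum_F\vol(F)\otimes\theta_F\in\RR\otimes_\QQ(\RR/\pi\QQ)$. The theorems of Dehn and Sydler \cite{Sydler} finish the proof.
\end{proof}

\begin{rem}
Theorem \ref{main}(a) needs isometries outside $\mc G$. Let $s$ be the reflection in the plane orthogonal to $v=(1,1,1)$, and take
\begin{align*}
T&=\conv\{0,\ (10,-2,-5),\ (5,-1,2),\ (3,3,3)\},\\
sT&=\conv\{0,\ (8,-4,-7),\ (1,-5,-2),\ (-3,-3,-3)\}.
\end{align*}
For a lattice polytope we have $L_\Phi=-L_\Phi$, so $I$ vanishes on words of odd length. Every primitive edge vector $w$ of $T$ or $sT$ is congruent to $\pm v$ modulo $3$. Hence $w^\perp\cap\ZZ^3$ lies in the lattice $\{\xi\in\ZZ^3:3\mid\scal{v,\xi}\}$, which $s$ preserves. So $s$ maps $w^\perp\cap\ZZ^3$ onto $(sw)^\perp\cap\ZZ^3$. Passing to dual lattices, we get $L_\Phi=L_{s\Phi}$ for all flags of length $2$. Corresponding edges have the same lattice length, so $I_T=I_{sT}$.

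In dimension $3$, membership of $\xi$ in $\Xi_2$ or $\Xi_4$ depends only on $\norm{\xi}^2\bmod4$. Thus Theorem \ref{criterion} gives $G_T(n)=G_{sT}(n)$ for every $n$.

Now fix a flag of $T$ ending at the edge $(10,-2,-5)$, with normals $(\alpha,\beta)$. For any polytope, add up $\eps_1\eps_2\vol(F_2)$ over all $g\in\mc W$ and all flags with normals $(\eps_1g\alpha,\eps_2g\beta)$. This is a sum of Hadwiger's translation invariants \cite{Hadwiger}, so it is additive under dissections and invariant under $\mc G$. It equals $2\sqrt{129}$ for $T$ and $0$ for $sT$.
\end{rem}

The proof of Proposition \ref{first} gives no explicit bound for the primes involved, because it uses the algebraic part of the field generated by the solid angles.

\begin{qu}
For $d\ge4$, can the infinitely many primes in Theorem \ref{main} be replaced by one explicit value of $n$, as in Proposition \ref{single}?
\end{qu}

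\end{document}
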